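\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbf H}
\newcommand{\bA}{\mathbf A}
\newcommand{\cA}{\mathcal A}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\sS}{\mathscr S}
\newcommand{\UC}{\mathrm{UC}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Cb}{\mathrm C_{\mathrm b}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
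\newcommand{\ka}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Upper envelopes and uniqueness]{Upper envelopes of Feller semigroups and uniqueness of viscosity solutions on Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nendel and R\"ockner showed that a family of linear Feller semigroups with a common exponential bound on Lipschitz constants has a least upper bound, and that this envelope, if strongly continuous, solves the associated Hamilton-Jacobi-Bellman equation in the viscosity sense. We determine when the same Lipschitz bound also forces uniqueness. On a separable Hilbert space, and for generators that are equicontinuous and tight on smooth test functions, it does so if and only if the space is infinite-dimensional. The positive result needs no ellipticity, no bound on the order of the jumps, and no particular modulus of continuity of the coefficients. In finite dimensions, uniqueness holds under an $L^p$-Wasserstein bound with any $p>1$, and for diffusions with Lipschitz drifts in dimension at least two. Counterexamples show that all three thresholds are sharp.

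\smallskip
\noindent\emph{Key words:} Nisio semigroup, viscosity solution, comparison principle, coupling, Wasserstein distance

\smallskip
\noindent\emph{AMS 2020 Subject Classification:} 47H20; 49L25; 35R15
\end{abstract}

\maketitle

\section{Introduction}

Suppose that the transition semigroup of a Markov process is only known to belong to a family $(S_\la)_{\la\in\Lambda}$, and that a payoff $u_0$ is evaluated under the worst switching between these models. The standard example is a Brownian motion with uncertain volatility, cf.\ Peng \cite{Peng}. If $A_\la$ is the generator of $S_\la$, the value is expected to solve
\begin{equation}\label{hjb}
 u'(t)=\sup_{\la\in\Lambda}A_\la u(t)\quad\text{for }t>0,\qquad u(0)=u_0.
\end{equation}
Building on Nisio \cite{Nisio} and Denk et al.\ \cite{DKN}, Nendel and R\"ockner \cite{NR} constructed the least upper bound $\sS$ of the family, essentially from one hypothesis: each $S_\la(t)$ multiplies Lipschitz constants by at most $e^{\beta t}$. They proved that $t\mapsto\sS(t)u_0$ is a viscosity solution to \eqref{hjb} whenever $\sS$ is strongly continuous, and left uniqueness to be verified in each application, cf.\ \cite[Section 6.1]{NR}. We ask whether the hypothesis that produces the solution already makes it unique. The answer depends on the dimension: it is yes on infinite-dimensional Hilbert spaces and no on every $\R^d$.

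The existence theorem has since been extended by Goldys et al.\ \cite{GNR} and by Fuchs and Nendel \cite{FN}, without a uniqueness statement. Blessing et al.\ \cite{BDKN} characterize convex semigroups through a generator on a larger class of nonsmooth functions. Park et al.\ \cite{PCP} describe the semigroups compatible with a local operator in finite dimensions when uniqueness is not assumed. Comparison principles, on the other hand, rest on quantitative assumptions on the coefficients. We refer to Crandall et al.\ \cite{CIL} and Barles and Imbert \cite{BI} for $\R^d$, and to Lions \cite{Lions} and \'Swi\k{e}ch and Zabczyk \cite{SZ} for Hilbert spaces. Closest to our approach are Guillen et al.\ \cite{GMS}, who assume continuity of the L\'evy measures in a transport metric, and Della Corte et al.\ \cite{DFKN}, who assume a coupling that controls the squared distance. Both work in finite dimensions.

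Throughout, $H\ne\{0\}$ is a real separable Hilbert space with norm $|\cdot|$, and $B_R$ is its closed ball of radius $R$ about $0$. The weight $\ka\colon H\to(0,\infty)$ is continuous, bounded, and bounded away from zero on bounded sets. We put $\|u\|_\ka:=\|\ka u\|_\infty$ and write $\UC_\ka$ for the closure of the space $\Lip_{\rm b}$ of bounded Lipschitz functions in this norm. Its elements are uniformly continuous on bounded sets. The space $\Cb^3$ consists of the functions with bounded continuous Fr\'echet derivatives of order $0,\dots,3$, and $\|f\|_k:=\max_{j\le k}\|D^jf\|_\infty$. A \emph{modulus} is a nondecreasing function $(0,\infty)\to(0,\infty)$ with limit $0$ at $0$. On any Hilbert space, we set $q(\xi):=|\xi|^2/(1+|\xi|^2)$. The standing assumptions of \cite{NR} are as follows.
\begin{enumerate}
\item[(A1)] Each $S_\la$ is a semigroup of continuous, linear, monotone operators on $\UC_\ka$ that are continuous from below and satisfy $S_\la(t)1=1$.
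\item[(A2)] There are $\alpha,\beta\ge0$ with $\|S_\la(t)u\|_\ka\le e^{\alpha t}\|u\|_\ka$ and $\|S_\la(t)u\|_\Lip\le e^{\beta t}\|u\|_\Lip$ for all $\la\in\Lambda$, $t\ge0$ and $u\in\Lip_{\rm b}$.
\end{enumerate}
With $\EE_hu:=\sup_\la S_\la(h)u$, the envelope $\sS(t)u$ is the pointwise supremum of $\EE_{h_1}\cdots\EE_{h_m}u$ over all decompositions $t=h_1+\dots+h_m$. Generators are taken in the norm $\|\cdot\|_\ka$. We write $\cA f:=\sup_\la A_\la f$, and $\DD$ for the set of all $f\in\bigcap_\la D(A_\la)$ with $\sup_\la\|A_\la f\|_\ka<\infty$ and $h^{-1}(\sS(h)f-f)\to\cA f$ in $\UC_\ka$ as $h\searrow0$.

\begin{definition}[{\cite[Definition 4.3]{NR}}]\label{def:visc}
A continuous map $u\colon[0,\infty)\to\UC_\ka$ is a \emph{viscosity subsolution} if $\psi'(t)(x)\le\cA\psi(t)(x)$ whenever $t>0$, $x\in H$, and $\psi\colon(0,\infty)\to\UC_\ka$ is differentiable with $\psi\ge u$, $\psi(t)\in\DD$ and $\psi(t)(x)=u(t)(x)$. \emph{Supersolutions} are defined by reversing both inequalities, and a \emph{solution} is both. We call $u$ \emph{bounded} if $\sup_t\|u(t)\|_\infty<\infty$.
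\end{definition}

We use the following results of \cite{NR}, valid under (A1) and (A2).
\begin{enumerate}
\item[(F1)] $\sS$ is a semigroup of monotone sublinear operators and the least upper bound of $(S_\la)_{\la\in\Lambda}$. It preserves constants and obeys the bounds in (A2) (Lemma 2.3 and Theorem 2.5).
\item[(F2)] If $\Cb^3\subset\bigcap_\la D(A_\la)$ and $\sup_\la\|A_\la f\|_\ka\le C\|f\|_3$, then $\sS$ is strongly continuous (Proposition 3.6, applied to translates of smooth cut-off functions).
\item[(F3)] Let $\sS$ be strongly continuous. Then $t\mapsto\sS(t)u_0$ is a viscosity solution for all $u_0\in\UC_\ka$ (Theorem 4.5). Moreover, $\DD$ contains every $f\in\bigcap_\la D(A_\la)$ with $\sup_\la\|A_\la f\|_\ka<\infty$ and $\sup_\la\|S_\la(h)A_\la f-A_\la f\|_\ka\to0$ as $h\searrow0$ (Proposition 4.2).
\end{enumerate}
A uniqueness statement requires a supply of test functions. We add two qualitative assumptions.
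\begin{enumerate}
\item[(A3)] $\Cb^3\subset\DD$, and for each $R$ there is a modulus $\omega$ with $|A_\la f(x)-A_\la f(y)|\le\omega(|x-y|)\|f\|_3$ for all $\la\in\Lambda$, $f\in\Cb^3$ and distinct $x,y\in B_R$.
\item[(A4)] Let $R,\ep>0$ and $x\in H$.
\begin{enumerate}
\item[a)] There is $\chi\in\Cb^3$ with bounded support, $0\le\chi\le1$, $\chi=1$ on $B_R$, and $A_\la\chi\ge-\ep$ for all $\la$.
\item[b)] There is an orthogonal projection $Q$ with finite-dimensional kernel such that $A_\la\big[q(Q(\cdot-x))\big](x)\le\ep$ for all $\la$.
\end{enumerate}
\end{enumerate}
Assumption (A3) expresses equicontinuity of the coefficients, with an arbitrary modulus. Part a) of (A4) is a Lyapunov-type non-explosion condition. Part b) is the usual uniform trace-class condition of the Hilbert space theory, cf.\ \cite{Lions}, and is void if $\dim H<\infty$.

By (A1) and the Daniell-Stone theorem, $S_\la(t)$ is given by Borel probability measures $P_\la(t,x)$. By Kantorovich-Rubinstein duality, cf.\ \cite{Villani}, the Lipschitz bound in (A2) is the case $p=1$ of the Wasserstein bound
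\begin{equation}\tag{W$_p$}
 W_p\big(P_\la(t,x),P_\la(t,y)\big)\le e^{\beta t}|x-y|\quad\text{for all }\la,t,x,y,
\end{equation}
that is, a lower bound on the coarse Ricci curvature of Ollivier \cite{Oll}. Our main result, Theorem \ref{main}, states that under (A1)--(A4) the envelope is the \emph{only} bounded viscosity solution, and that comparison holds, in each of the following cases:
\begin{enumerate}
\item[(i)] $\dim H=\infty$;
\item[(ii)] (W$_p$) holds for some $p>1$;
\item[(iii)] $2\le\dim H<\infty$, and $A_\la f=\ip{b_\la}{\nabla f}+\frac12\tr(a_\la\nabla^2f)$ on $\Cb^3$ with drifts $b_\la$ that are Lipschitz on bounded sets, uniformly in $\la$.
\end{enumerate}
Theorem \ref{counter} shows that uniqueness fails under (A1)--(A4) on every $\R^d$, for diffusions whose drifts are uniformly H\"older with any prescribed exponent below $1$, and constant if $d=1$. So neither the dimension in (i), nor the exponent in (ii), nor the dimension or the Lipschitz exponent in (iii) can be lowered.

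Case (ii) is close in spirit to \cite{GMS,DFKN}. The new difficulty in (i) and (iii) is that (A2) only controls the difference of the noises at $x$ and $y$ \emph{transversally} to $x-y$, as is visible in Veysseire's curvature formula for smooth diffusions \cite{Vey}. In infinite dimensions there are directions that carry almost no noise. We recover the missing radial component by coupling $x$ and $y$ through a third point, displaced in such a direction.

Section \ref{sec:coup} contains these coupling estimates, the key result being Proposition \ref{improve}. Section \ref{sec:max} provides a maximum principle for doubled variables that needs no representation of the generators. Uniqueness is proved in Section \ref{sec:uniq}, and the counterexamples are constructed in Section \ref{sec:counter}. Section \ref{sec:ex} returns to the examples of \cite{NR}.

\section{Couplings and regularity of the noise}\label{sec:coup}

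In Sections \ref{sec:coup}--\ref{sec:uniq}, we assume (A1)--(A4). For $M\ge1$, fix a smooth, concave, nondecreasing function $\vartheta_M$ on $[0,\infty)$ that is the identity on $[0,M]$ and constant on $[2M,\infty)$. Let $\tau(\xi):=\vartheta_M(|\xi|)\xi/|\xi|$ and $\tau(0):=0$. Then $\tau$ is bounded and $1$-Lipschitz, and all its derivatives are bounded. Constants and moduli in this section may depend on $M$ and on a radius $R$, but never on $\la$.

Fix $\la$. For $x\in H$, let $\xi^x=(\xi^x_h)_{h>0}$ be random vectors such that $x+\xi_h^x$ has law $P_\la(h,x)$. A \emph{coupling} of $x$ and $y$ is a choice of a joint law of $(\xi_h^x,\xi^y_h)$ for each $h$. For a family $Y=(Y_h)_{h>0}$ of bounded random variables, put
\[
 \LL(Y):=\limsup_{h\searrow0}h^{-1}\E(Y_h).
\]
For $f\in\Cb^3$, we have $A_\la f(x)=\LL\big(f(x+\xi^x)-f(x)\big)$, and this is a true limit.

\begin{lemma}\label{basic}
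The envelope is strongly continuous. The formula $\ip{b_\la(x)}{e}=A_\la\ip{\tau(\cdot-x)}{e}(x)$ defines maps $b_\la\colon H\to H$ that are bounded and have a common modulus of continuity on each $B_R$. For $x\in B_R$ and $f\in\Cb^3$,
\[
 \LL\big(1_{\{|\xi^x|>M\}}\big)\le\LL\big(|\tau(\xi^x)|^2\big)\le C\quad\text{and}\quad|A_\la f(x)|\le C\|f\|_2.
\]
\end{lemma}

\begin{proof}
Each $A_\la\colon\Cb^3\to\UC_\ka$ is a pointwise limit of bounded operators, and the family is pointwise bounded since $\Cb^3\subset\DD$. The Banach-Steinhaus theorem gives $\sup_\la\|A_\la f\|_\ka\le C\|f\|_3$, so (F2) applies. We apply this bound and (A3) to $\ip{\tau(\cdot-x)}{e}$, which is Lipschitz in $x$ for the norm $\|\cdot\|_3$, and to $|\tau(\cdot-x)|^2$. This proves all claims but the last, which follows from
$|f(x+\xi)-f(x)-\ip{\nabla f(x)}{\tau(\xi)}|\le C\|f\|_2|\tau(\xi)|^2$.
\end{proof}

We measure noise at the scale $r>0$ by
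\[
 [V]_r:=\LL\big(\rho_r(V)\big)^{1/2},\qquad\text{where }\rho_r(v):=\frac{|v|^2}{r+|v|}.
\]
This quantity is monotone in $|V|$. Since $s\mapsto s/\sqrt{r+s}$ is concave and increasing, Minkowski's inequality gives $[V+V']_r\le[V]_r+[V']_r$. Moreover, for $r\le r'$,
\begin{equation}\label{scale}
 [V]_{r'}\le[V]_r\le\sqrt{r'/r}\,[V]_{r'}\quad\text{and}\quad[V/2]_r=2^{-1/2}[V]_{2r}.
\end{equation}
For $z\neq 0$, let $\Pi$ be the orthogonal projection onto $z^\perp$, and let
\[
 c_p(z,w):=|z+w|^p-|z|^p-p|z|^{p-2}\ip zw\ge0 .
\]
With $r=|z|$, the product of $c_1(z,w)$ and $|z+w|+r+\ip zw/r$ is $|\Pi w|^2$. Hence
\begin{equation}\label{breg}
 |\Pi w|^2\le2(r+|w|)\,c_1(z,w).
\end{equation}

\begin{lemma}\label{couple}
Let $p\in[1,2)$ and assume {\rm(W$_p$)}. Let $x,y\in B_R$ be distinct, $z:=x-y$ and $r:=|z|$. There is a coupling for which $w:=\tau(\xi^x)-\tau(\xi^y)$ satisfies
\begin{equation}\label{cost}
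 \LL\big(c_p(z,w)\big)\le Cr+2r^{p-1}|b_\la(x)-b_\la(y)|.
\end{equation}
Let $p=1$ and $\eta:=1/100$. Then there is a modulus $\Omega$ such that, for this coupling and every orthogonal projection $P$ with $Pz=z$,
\begin{equation}\label{trans}
 [\Pi Pw]_r\le\eta[Pw]_r+\Omega(r).
\end{equation}
\end{lemma}

\begin{proof}
Choose a coupling with $\E|z+\xi_h^x-\xi_h^y|^p\le e^{p\beta h}r^p$. Outside the event $N:=\{|\xi^x|\vee|\xi^y|>M\}$, we have $w=\xi^x-\xi^y$. In any case, $|z+w|\le C$ and $|z+w|\le|z+\xi^x-\xi^y|+2r$, because $\tau$ is bounded and $1$-Lipschitz. Therefore
\[
 |z+w|^p\le|z+\xi^x-\xi^y|^p+Cr1_N ,
\]
and $\LL(|z+w|^p-r^p)\le Cr$ by Lemma \ref{basic}. Since $h^{-1}\E\ip{z}{w_h}\to\ip z{b_\la(x)-b_\la(y)}$, we obtain \eqref{cost}.

Let $v\in H$. If $|\Pi v|\le\eta^2|v|$, then $\rho_r(\Pi v)\le\eta^2\rho_r(v)$. Otherwise, \eqref{breg} gives $\rho_r(\Pi v)\le\rho_r(v)\le2\eta^{-4}c_1(z,v)$. Taking $v=Pw$ and using $c_1(z,Pw)\le c_1(z,w)$, we get
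\[
 [\Pi Pw]_r^2\le\eta^2[Pw]_r^2+2\eta^{-4}\LL\big(c_1(z,w)\big).
\]
Now \eqref{trans} follows from \eqref{cost} and Lemma \ref{basic}.
\end{proof}

In infinite dimensions, the transversal estimate \eqref{trans} improves itself to an estimate in all directions.

\begin{proposition}\label{improve}
In the cases {\rm(i)} and {\rm(ii)}, there is a modulus $\Omega^*$ such that, for all $\la$, any $x,y\in B_R$ with $0<r:=|x-y|\le\frac12$ admit a coupling with
\[
 \big[\tau(\xi^x)-\tau(\xi^y)\big]_r\le\Omega^*(r).
\]
\end{proposition}

\begin{proof}
In case (ii), we may assume $p<2$. The Hessian of $|\cdot|^p$ is at least $p(p-1)|\cdot|^{p-2}I$, so $c_p(z,w)\ge\frac{p(p-1)}2r^{p-1}\rho_r(w)$. The claim follows from \eqref{cost}.

Now let $\dim H=\infty$, and take $\Omega$ from Lemma \ref{couple} for the ball $B_{R+2}$.

\emph{Step 1: a quiet plane.} For an orthonormal sequence $(e_i)$, the limits $\lim_{h\searrow 0}h^{-1}\E\ip{\tau(\xi^x_h)}{e_i}^2$ exist. They are summable in $i$ by Lemma \ref{basic}, and the same is true at $y$. Hence there is a two-dimensional subspace $F$, with orthogonal projection $P$, such that the variables $\zeta^a:=P\tau(\xi^a)$ satisfy
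\begin{equation}\label{quiet}
 [\zeta^x]_r\le\Omega(r)\quad\text{and}\quad[\zeta^y]_r\le\Omega(r).
\end{equation}
For $r\le s\le2$, let
\[
 m(s):=\sup\big\{[\zeta^a]_s\,\big|\,a\in x+F,\ |a-x|=s\big\}\le Cs^{-1/2}.
\]
For $a$ as in this supremum, let $\zeta_\perp^a$ be the component of $\zeta^a$ orthogonal to $a-x$. Applying \eqref{trans} to the pair $(a,x)$ and using \eqref{quiet}, we find
\begin{equation}\label{perp}
 [\zeta^a_\perp]_s\le\eta\, m(s)+3\Omega(s).
\end{equation}

\emph{Step 2: the plane is quiet near $x$.} Let $r\le s\le1$, and let $e,e'$ be an orthonormal basis of $F$. Put $a:=x+se$ and $a':=a+\sqrt3se'$. Then $|a'-x|=2s$, and the angle between $a'-x$ and $e$ is $\pi/3$. So $|\ip{\zeta^{a'}}e|\le\frac12|\zeta^{a'}|+|\zeta_\perp^{a'}|$. By \eqref{scale} and \eqref{perp},
\[
 [\ip{\zeta^{a'}}e]_s\le2^{-1/2}m(2s)+\sqrt2\big(\eta\, m(2s)+3\Omega(2s)\big).
\]
The vector $e$ is orthogonal to $a-a'$, and $s\le|a-a'|\le2s$. Thus \eqref{trans} provides a coupling of $a$ and $a'$ with
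\[
 [\ip{\zeta^a-\zeta^{a'}}e]_s\le\sqrt2\big(\eta\, m(s)+\sqrt2\eta\, m(2s)+\Omega(2s)\big).
\]
The sum of these two bounds and \eqref{perp} dominates $[\zeta^a]_s$. Hence
\[
 \big(1-(1+\sqrt2)\eta\big)m(s)\le\big(2^{-1/2}+(2+\sqrt2)\eta\big)m(2s)+(3+4\sqrt2)\Omega(2s),
\]
which implies $m(s)\le\frac45m(2s)+9\Omega(2s)$. Let $n\geq 1$ be such that $2^{n+1}r\in(1,2]$. Iterating $n$ times, we obtain
\[
 m(2r)\le C\big(\tfrac45\big)^n+9\sum_{j\ge0}\big(\tfrac45\big)^j\,\Omega\big(2^{j+2}r\wedge2\big)\le\Omega_1(r)
\]
with a modulus $\Omega_1$ that does not depend on $\la,x,y$ or $F$.

\emph{Step 3: coupling through a third point.} Let $e\in F$ be a unit vector, $a:=x+2re$, and $a'\in\{x,y\}$. Then $s:=|a-a'|\in[r,3r]$ and $\ip{a-a'}e\ge s/3$. Consequently, $|v|\le3|\ip ve|+4|\Pi v|$ for all $v\in H$, where $\Pi$ projects onto $(a-a')^\perp$. For the coupling of Lemma \ref{couple} and $w:=\tau(\xi^a)-\tau(\xi^{a'})$, estimate \eqref{trans} with the identity as projection gives
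\[
 [w]_s\le3\big([\zeta^a]_r+[\zeta^{a'}]_r\big)+4\eta[w]_s+4\Omega(3r).
\]
Since $[w]_s<\infty$, it follows that $[w]_r\le C\big(\Omega_1(r)+\Omega(3r)\big)$. Finally, we glue the couplings of $(x,a)$ and $(a,y)$ along $\xi^a$, cf.\ \cite{Villani}, and use the subadditivity of $[\,\cdot\,]_r$.
\end{proof}

In finite dimensions there need not be a quiet plane. For diffusions, we use a second direction in a different way.

\begin{lemma}\label{contact}
In case {\rm(iii)}, let $N_x(e):=|a_\la(x)^{1/2}e|$. For $x,y\in B_R$ with $r:=|x-y|\le1$ and all $e\in H$,
\[
 |N_x(e)-N_y(e)|\le C\Big(r|e|+\sqrt{|e|\,|\ip e{x-y}|}\Big).
\]
\end{lemma}

\begin{proof}
The vector $b_\la$ of Lemma \ref{basic} is the drift of $A_\la$. The form of $A_\la$ also shows that $h^{-1}\E\ip{\tau(\xi_h^x)}e^2\to N_x(e)^2\le C|e|^2$ and $\LL(|\tau(\xi^x)|^4)=0$. By \eqref{breg}, $|\Pi w|^2\le4r\,c_1(z,w)+|w|^4/r^2$. So \eqref{cost} yields $\LL(|\Pi w|^2)\le Cr^2$. By Minkowski's inequality, on any bounded set,
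\begin{equation}\label{along}
 |N_x(e)-N_y(e)|\le C|x-y||e|\quad\text{if }e\perp x-y.
\end{equation}
It remains to treat $y=x+se$ with $|e|=1$ and $0<s\le1$. Choose a unit vector $e'\perp e$, and put $x':=x+\frac s2e+\sqrt s\,e'$ and $e_\pm:=e\pm\frac12\sqrt s\,e'$. Then $e_-\perp x'-x$ and $e_+\perp x'-y$. Hence consecutive terms of the list
\[
 N_x(e),\ N_x(e_-),\ N_{x'}(e_-),\ N_{x'}(e_+),\ N_y(e_+),\ N_y(e)
\]
differ by at most $C\sqrt s$.
\end{proof}

\section{A maximum principle for doubled variables}\label{sec:max}

Let $\HH:=\R\times H$ and $\bA_\la\psi(t,x):=A_\la\psi(t,\cdot)(x)-\partial_t\psi(t,x)$ for $\psi\in\Cb^3(\HH)$. By (A3) and Lemma \ref{basic}, on each bounded set and for some modulus $\omega$,
\begin{equation}\label{unif}
 |\bA_\la\psi(X)|\le C\|\psi\|_2,\qquad|\bA_\la\psi(X)-\bA_\la\psi(X')|\le\omega(|X-X'|)\|\psi\|_3 .
\end{equation}
Let $u$ be a bounded subsolution and $v$ a bounded supersolution. We regard them as functions on $\HH$ that are constant in $t\le0$. They are uniformly continuous on bounded sets. Put $u_1:=u$, $u_2:=-v$, and
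\[
 \bA^1\psi:=\sup_\la\bA_\la\psi,\qquad\bA^2\psi:=\inf_\la\bA_\la\psi .
\]
By Definition \ref{def:visc}, $\bA^i\psi(X)\ge0$ whenever $u_i-\psi$ has a global maximum at a point $X$ with positive time component.

We use the variational principle of Deville, Godefroy and Zizler \cite[Lemma I.2.5]{DGZ} in the following form: if $\Psi$ is bounded and continuous on a Hilbert space, there are $\Theta\in\Cb^3$ of arbitrarily small norm such that $\Psi-\Theta$ attains its maximum.

\begin{lemma}\label{almost}
Let $(\psi_n)$ be bounded in $\Cb^3(\HH)$, and let $(X_n)$ be bounded in $[t_1,\infty)\times H$ for some $t_1>0$. If $(u_i-\psi_n)(X_n)\ge\sup(u_i-\psi_n)-\ep_n$ with $0<\ep_n\to0$, then $\liminf_n\bA^i\psi_n(X_n)\ge0$.
\end{lemma}

\begin{proof}
Choose $\|\Theta_n\|_3\le\ep_n$ such that $u_i-\psi_n-\sqrt{\ep_n}\,q(\cdot-X_n)-\Theta_n$ is maximal at some $X_n'$. Then $q(X_n'-X_n)\le3\sqrt{\ep_n}$. Apply the viscosity inequality at $X_n'$ and use \eqref{unif}.
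\end{proof}

The next lemma combines the test function form of the Crandall-Ishii lemma from \cite{DFKN} with the finite-dimensional reduction of Lions \cite{Lions}. We write $(f_1\oplus f_2)(X_1,X_2):=f_1(X_1)+f_2(X_2)$.

\begin{lemma}\label{sums}
Let $\Gamma\in\Cb^3(\HH^2)$, $\Psi:=u_1\oplus u_2-\Gamma$ and $\de_0,t_1>0$. Assume that $\NN:=\{\Psi>\sup\Psi-\de_0\}$ is a bounded subset of $([t_1,\infty)\times H)^2$. Then, for every $\ep>0$, there are $(X_1,X_2)\in\NN$, $\la\in\Lambda$ and $f_1,f_2\in\Cb^3(\HH)$ such that $f_1\oplus f_2-\Gamma$ has a global maximum at $(X_1,X_2)$ and
\[
 \bA_\la f_1(X_1)+\bA_\la f_2(X_2)\ge-\ep .
\]
\end{lemma}

\begin{proof}
Let $0<\de<\de_0/3$. Constants $C$ do not depend on $\de$. We use the truncation $\tau$ with $M=1$, and for pairs we write $q(\xi):=q(\xi_1)+q(\xi_2)$. It suffices to prove the claim with $\ep=C\de$ and with $\Gamma+\Theta$ in place of $\Gamma$, where $\|\Theta\|_2\le C\de$. Indeed, at $X=(X_1,X_2)$,
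\[
 \Theta(X+\zeta)-\Theta(X)\le\sum_{i=1,2}\Big(\ip{\nabla_i\Theta(X)}{\tau(\zeta_i)}+C\de\,q(\zeta_i)\Big).
\]
By \eqref{unif}, subtracting the $i$-th summand from $f_i$ changes $\bA_\la f_i(X_i)$ by at most $C\de$.

\emph{Step 1: normalization.} Choose $\|\Theta_0\|_3\le\de$ such that $\Psi-\Theta_0$ attains its maximum. The maximum point lies in the open set $\NN$. We take it as the origin of $\HH^2$ and subtract constants so that $u_1$, $u_2$ and $\Gamma+\Theta_0$ vanish there. Put
\[
 \ell_i:=\ip{\nabla_i(\Gamma+\Theta_0)(0)}{\tau(\cdot)},\qquad U_i:=u_i-\ell_i,\qquad G:=\Gamma+\Theta_0-\ell_1\oplus\ell_2 .
\]
Then $U_1\oplus U_2\le G$, $G(0)=0$ and $\nabla G(0)=0$. Since $G\in\Cb^3$, there is $k>0$ with
\begin{equation}\label{G}
 |G(\xi)-G(a)|\le\de\,q(a)+\tfrac k2\,q(\xi-a)\quad\text{for all }\xi,a\in\HH^2.
\end{equation}
By (A4)\,b), there are orthogonal projections $Q_i$ on $\HH$, vanishing on the time axis, such that $P_i:=I-Q_i$ has finite-dimensional range $E_i$ and $k\,\bA_\la(q\circ Q_i)\le\de$ at the origin for all $\la$. Let $P:=P_1\times P_2$, $Q:=Q_1\times Q_2$ and $E:=E_1\times E_2$.

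\emph{Step 2: the finite-dimensional problem.} For $a_i\in E_i$, let
\[
 V_i(a_i):=\sup_{\xi_i\in\HH}\big(U_i(\xi_i)-k\,q(\xi_i-a_i)\big).
\]
These functions are bounded, Lipschitz and semiconvex, with $V_i(0)\ge0$. By \eqref{G}, the function $F:=V_1\oplus V_2-G-2\de q$ on $E$ satisfies $F\le-\de q$ and $F(0)=0$. By the theorems of Alexandrov and Jensen \cite[Theorem A.2, Lemma A.3 and its proof]{CIL}, there are arbitrarily small $a,p\in E$ such that $F$ is twice differentiable at $a$ and $F+\ip p\cdot$ attains its maximum over the unit ball at $a$. For small $p$, the point $a$ is then a global maximum of $F+\ip p{\tau(\cdot)}$.

As $V_i$ is twice differentiable at $a_i$, there is $g_i\in\Cb^3(E_i)$ with $V_i\le g_i\le V_i+\de q(\cdot-a_i)$. To construct it, take the second order Taylor polynomial of $V_i+\frac\de2q(\cdot-a_i)$ near $a_i$ and a mollification of this function away from $a_i$, and glue the two with a cut-off. Thus $g_1\oplus g_2-G-\Theta_1$ is maximal on $E$ at $a$, where
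\[
 \Theta_1:=2\de q+\de q(\cdot-a)-\ip p{\tau(\cdot)},\qquad\|\Theta_1\|_2\le C\de .
\]

\emph{Step 3: test functions on $\HH$.} Let $(\xi_i^n)_n$ be a maximizing sequence in the definition of $V_i(a_i)$. We have $U_i\le\frac k2q$ by \eqref{G}, $V_i(a_i)\ge-kq(a_i)$, and $q$ is $1$-Lipschitz. Hence $\limsup_nq(\xi^n_i)\le4|a_i|$. So $\xi^n$ is as close to the origin as we wish, and lies in $\NN$, if first $a$ is small and then $n$ is large. With $\zeta:=\xi-\xi^n$, define
\begin{align*}
 \psi_i(\xi_i)&:=\ell_i(\xi_i)+g_i(a_i+P_i\zeta_i)+k\,q(\xi_i^n-a_i+Q_i\zeta_i),\\
 f_i(\xi_i)&:=\ell_i(\xi_i)+g_i(a_i+P_i\zeta_i)-k\,q(Q_i\zeta_i).
\end{align*}
The definition of $V_i$ at the point $a_i+P_i\zeta_i$ gives $u_i\le\psi_i$, and $(u_i-\psi_i)(\xi_i^n)\to0$ as $n\to\infty$. By Lemma \ref{almost}, $\bA^i\psi_i(\xi_i^n)\ge-\de$ for large $n$. Moreover, $\psi_i-f_i\to2k\,q\circ Q_i$ in $\|\cdot\|_2$ as $a,\xi^n\to0$. By \eqref{unif}, we may therefore assume that $\bA_\la(\psi_i-f_i)(\xi^n_i)\le3\de$ for all $\la$. Hence some $\la$ satisfies
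\[
 \bA_\la f_1(\xi_1^n)+\bA_\la f_2(\xi_2^n)\ge-9\de .
\]
Finally, by Step 2 and \eqref{G}, both functions
\[
 (g_1\oplus g_2-G-\Theta_1)(a+P\zeta)\quad\text{and}\quad G(P\zeta)-G(\zeta)-\de q(\zeta)-kq(Q\zeta)
\]
are maximal at $\zeta=0$. Their sum is $(f_1\oplus f_2-\Gamma-\Theta)(\xi)$, where
\begin{align*}
 \Theta(\xi):={}&\Theta_0(\xi)+\Theta_1(a+P\zeta)+\de q(\zeta)\\
 &+\big(G(a+P\zeta)-G(P\zeta)\big)+\big(G(\zeta)-G(\xi^n+\zeta)\big).
\end{align*}
Since $G\in\Cb^3$, we have $\|\Theta\|_2\le C\de$ if $a$ and $\xi^n$ are small enough.
\end{proof}

\section{Uniqueness of viscosity solutions}\label{sec:uniq}

We first turn the estimates of Section \ref{sec:coup} into a statement on test functions.

\begin{lemma}\label{penal}
Assume {\rm(i)}, {\rm(ii)} or {\rm(iii)}, and let $R,\ep>0$. There are $\de\in(0,\ep]$ and $\ph\in\Cb^3$ with $\ph(0)=\de$ and $\ph(z)\ge|z|\wedge1$ for all $z$ such that the following holds. If $x,y\in B_R$ with $|x-y|\le2\de$, $f,g\in\Cb^3$, and $f(x')+g(y')-\ph(x'-y')$ has a global maximum at $(x',y')=(x,y)$, then
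\[
 A_\la f(x)+A_\la g(y)\le\ep\quad\text{for all }\la\in\Lambda.
\]
\end{lemma}

\begin{proof}
Let $\de\le\frac14$, $z:=x-y$ and $r:=|z|$. For every coupling,
\begin{equation}\label{test}
 A_\la f(x)+A_\la g(y)\le\LL\big(\ph(z+\xi^x-\xi^y)-\ph(z)\big).
\end{equation}
If $x=y$, take $\xi^x=\xi^y$. So let $r>0$.

\emph{Cases} (i) \emph{and} (ii). Take $\chi$ from (A4)\,a) for $R$ and $\ep/8$, and $M$ so large that $\chi=0$ outside $B_{M-R}$. For $a\in B_R$, we get $\LL(1_{\{|\xi^a|>M\}})\le-A_\la\chi(a)\le\ep/8$. Let $\ph_0:=(|\cdot|^2+\de^2)^{1/2}$ and $\ph:=\vartheta_1\circ\ph_0$. Then $\ph\le\ph_0\wedge2$ and $\ph(z)=\ph_0(z)$. Moreover, $|\nabla\ph_0|\le1$ and $\nabla^2\ph_0\le\de^{-1}I$. With $w$ and $N$ as in Lemma \ref{couple} and its proof, and since $r\le2\de$,
\begin{align*}
 \ph(z+\xi^x-\xi^y)-\ph(z)&\le\ph_0(z+w)-\ph_0(z)+2\cdot1_N\\
 &\le\ip{\nabla\ph_0(z)}w+6\rho_r(w)+2\cdot1_N .
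\end{align*}
For the coupling of Proposition \ref{improve}, the right-hand side of \eqref{test} is thus at most $|b_\la(x)-b_\la(y)|+6\Omega^*(2\de)^2+\ep/2$. This is at most $\ep$ for small $\de$.

\emph{Case} (iii). We use the penalization of Yamada and Watanabe \cite{YW}. Given $\theta\in(0,1)$, choose a smooth function $G$ on $[0,\infty)$ that equals $\de$ near $0$ and satisfies $G'=1$ on $[\de,\infty)$ and $0\le G''(s)\le\theta^2/s$. Let $\ph:=\vartheta_1(G(|\cdot|))$ and $J:=\Pi+\theta(I-\Pi)$. Then $|\nabla\ph(z)|\le1$ and $\nabla^2\ph(z)\le J^2/r$. At the maximum, $\nabla f(x)=\nabla\ph(z)=-\nabla g(y)$ and
\[
 \ip{\nabla^2f(x)\xi}\xi+\ip{\nabla^2g(y)\xi'}{\xi'}\le|J(\xi-\xi')|^2/r\quad\text{for all }\xi,\xi'.
\]
Put $\Sigma:=(Ja_\la(x)J)^{1/2}$ and $\Sigma':=(Ja_\la(y)J)^{1/2}$. Summing over the columns of $J^{-1}\Sigma$ and $J^{-1}\Sigma'$ gives
\begin{equation}\label{hs}
 A_\la f(x)+A_\la g(y)\le Cr+\|\Sigma-\Sigma'\|_{\rm HS}^2/(2r).
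\end{equation}
Since $|\Sigma e|=N_x(Je)$ and $|\ip{Je}z|\le\theta r|e|$, Lemma \ref{contact} yields
\[
 \big||\Sigma e|-|\Sigma'e|\big|\le\mu|e|\quad\text{for all }e,\qquad\text{where }\mu:=C(r+\sqrt{\theta r}).
\]
This implies $\|\Sigma-\Sigma'\|_{\rm HS}\le6\mu\dim H$, a known fact on ellipsoids, cf.\ \cite{GH}. Indeed, for unit vectors $e,e'$, polarization gives
\[
 |\ip{(\Sigma^2-\Sigma'^2)e}{e'}|\le2\mu\big(|\Sigma e|+|\Sigma'e'|+2\mu\big).
\]
If $\Sigma e=se$ and $\Sigma'e'=s'e'$, it follows that $|\ip{(\Sigma-\Sigma')e}{e'}|=|s-s'||\ip e{e'}|\le6\mu$ when $s+s'\ge\mu$. The same bound is trivial when $s+s'<\mu$. Summing over two eigenbases proves the assertion. So the right-hand side of \eqref{hs} is at most $C(\de+\theta)$, which is at most $\ep$ for small $\de$ and $\theta$.
\end{proof}

As in Ishii and Lions \cite{IL}, regularity of one of the two functions compensates for the lack of regularity of the coefficients.

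\begin{proposition}\label{comp}
Assume {\rm(i)}, {\rm(ii)} or {\rm(iii)}. Let $u$ be a bounded subsolution and $v$ a bounded supersolution with $u(0)\le v(0)$. If one of them is Lipschitz in space, locally uniformly in time, then $u\le v$.
\end{proposition}

\begin{proof}
Suppose that $m:=u(t_0,x_0)-v(t_0,x_0)>0$. Let $B:=\|u\|_\infty+\|v\|_\infty$ and $T:=t_0+1$. Assume first that $v(s)$ is $L$-Lipschitz for $s\le T+1$, and put $K:=B\vee(2L+2)$. Choose $0\le\gamma\in\Cb^3(\R)$ with $\gamma(t_0)\le m/4$, $\gamma\ge B$ on $[T,\infty)$, and $\gamma'\ge c>0$ on $[0,T]$. Let $\ep>0$ satisfy $K\ep\le m/8$ and $(2K+1)\ep<c$. Take $\chi$ from (A4)\,a) for this $\ep$ with $\chi(x_0)=1$, and $R$ such that $\chi=0$ outside $B_{R-1}$. With $\de$ and $\ph$ from Lemma \ref{penal}, let
\[
 \Gamma(t,x,s,y):=\gamma(t)+K(1-\chi(x))+K\ph(x-y)+n\,q(t-s).
\]
Define $\Psi$ and $\NN$ as in Lemma \ref{sums} with $\de_0:=\de$.

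Let $(t,x,s,y)\in\NN$. Since $\sup\Psi\ge5m/8$, we have $u(t,x)-v(s,y)>m/2$ and $\Gamma(t,x,s,y)<B$. Hence $t<T$, $\chi(x)>0$, $|x-y|<1$, and $|t-s|\to0$ uniformly as $n\to\infty$. For large $n$, comparison with the point $(t,x,s,x)$ gives $K|x-y|\le L|x-y|+(K+1)\de$. Thus $|x-y|\le2\de$ and $u(0,x)-v(0,y)\le2L\de\le m/8$. By uniform continuity on bounded sets, $t$ and $s$ are bounded below by some $t_1>0$ if $n$ is large.

Lemma \ref{sums} now provides $(t,x,s,y)\in\NN$, $\la$, $f_1$ and $f_2$. At this point, $\partial_tf_1+\partial_sf_2=\gamma'(t)\ge c$. Lemma \ref{penal} applies to $f:=K^{-1}f_1(t,\cdot)-(1-\chi)$ and $g:=K^{-1}f_2(s,\cdot)$. Therefore
\[
 -\ep\le K\big(A_\la f(x)+A_\la g(y)-A_\la\chi(x)\big)-c\le2K\ep-c,
\]
a contradiction. If $u$ is the Lipschitz function, we replace $\chi(x)$ by $\chi(y)$ and compare with $(t,y,s,y)$.
\end{proof}

The following estimate is contained in the proof of \cite[Proposition 4.2]{NR}. It needs only (A1), (A2) and the strong continuity of $\sS$.

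\begin{lemma}\label{dynkin}
If $f\in\bigcap_\la D(A_\la)$, $g\in\UC_\ka$ and $A_\la f\le g$ for all $\la$, then $\sS(t)f\le f+\int_0^t\sS(s)g\,{\rm d}s$ for all $t\ge0$.
\end{lemma}

\begin{proof}
The right-hand side $w(t)$ satisfies
\[
 S_\la(h)w(t)=f+\int_0^hS_\la(s)A_\la f\,{\rm d}s+\int_0^tS_\la(h)\sS(s)g\,{\rm d}s\le w(t+h).
\]
Hence $\EE_hw(t)\le w(t+h)$, and we iterate.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Assume {\rm(A1)--(A4)} and one of the following:
\begin{enumerate}
\item[(i)] $\dim H=\infty$;
\item[(ii)] {\rm(W$_p$)} holds for some $p>1$;
\item[(iii)] $2\le\dim H<\infty$, and the $A_\la$ are diffusion operators whose drifts are Lipschitz on bounded sets, uniformly in $\la$.
\end{enumerate}
Then $\sS$ is strongly continuous. If $u_0\in\UC_\ka$ is bounded, $u$ is a bounded viscosity subsolution, $v$ is a bounded viscosity supersolution, and $u(0)\le u_0\le v(0)$, then
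\[
 u(t)\le\sS(t)u_0\le v(t)\quad\text{for all }t\ge0 .
\]
In particular, $t\mapsto\sS(t)u_0$ is the unique bounded viscosity solution to \eqref{hjb}.
\end{theorem}

\begin{proof}
Strong continuity was shown in Lemma \ref{basic}. Fix $x\in H$ and $\ep>0$, and take $\chi$ from (A4)\,a) with $\chi(x)=1$. Lemma \ref{dynkin} gives $\sS(t)(1-\chi)(x)\le\ep t$. The Lipschitz regularizations
\[
 f^+:=\sup_y\big(u_0(y)-n|\cdot-y|\big)\quad\text{and}\quad f^-:=\inf_y\big(u_0(y)+n|\cdot-y|\big)
\]
satisfy $f^-\le u_0\le f^+$ and converge to $u_0$ uniformly on bounded sets. For large $n$, we thus have $f^+\le f^-+\ep+2\|u_0\|_\infty(1-\chi)$. By sublinearity,
\[
 \sS(t)f^+(x)\le\sS(t)f^-(x)+\ep+2\|u_0\|_\infty\ep t .
\]
By (F1) and (F3), the maps $t\mapsto\sS(t)f^\pm$ are bounded viscosity solutions that are Lipschitz in space, locally uniformly in time. Proposition \ref{comp} gives $u(t)\le\sS(t)f^+$ and $\sS(t)f^-\le v(t)$. Since $\sS(t)f^-\le\sS(t)u_0\le\sS(t)f^+$, the claim follows as $\ep\to0$.
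\end{proof}

\section{Non-uniqueness in finite dimensions}\label{sec:counter}

Let $H=\R^d$ and $\ka=1$, and write $x=(x_1,x')$ with $x'\in\R^{d-1}$. For $d=1$, all terms involving $x'$ are omitted. The mechanism is Girsanov's equation ${\rm d}X=|X|^\mu{\rm d}W$ with $\mu<\frac12$, cf.\ \cite{Gir}. To make it compatible with (A2), we split its coefficient into scales and add noise and a contracting drift in the variable $x'$.

Fix $\theta\in(0,1)$ and choose $\mu\in(0,\frac12)$ with $4\mu-2+(1-\mu)(1-\theta)\ge0$. Fix $g\in{\rm C}_c^\infty(\R\setminus\{0\})$ with $g(\pm1)=1$, and a smooth function $\chi_0$ on $\R^{d-1}$, supported in the unit ball, with $\chi_0(0)=1$. For $r\in(0,\frac12]$ and $a\in\R^{d-1}$, let $L:=r^{1-\mu}$, $K:=K_0r^{4\mu-2}$,
\[
 \sigma(x):=r^\mu g\Big(\frac{x_1}r\Big)\chi_0\Big(\frac{x'-a}L\Big),\qquad b(x'):=-\frac{K(x'-a)}{\sqrt{1+|x'-a|^2/L^2}},
\]
and
\[
 A_{r,a}:=\tfrac12\sigma^2\partial_1^2+\tfrac12\Delta'+\ip b{\nabla'}.
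\]
Then $|\nabla'\sigma|^2+(\sigma\partial_1\sigma)^2\le Cr^{4\mu-2}$. Also, $\nabla'b\le0$ everywhere and $\nabla'b\le-\frac K3I$ on the support of $\sigma$. We fix $K_0$, independent of $r$ and $a$, so large that
\begin{equation}\label{curv}
 \nabla'b+\tfrac12\big(|\nabla'\sigma|^2+(\sigma\partial_1\sigma)^2\big)I\le0 .
\end{equation}
The family $\Lambda$ consists of the transition semigroups of all $A_{r,a}$, the identity semigroup, and the translation semigroup with generator $-\partial_1$. The last member serves to keep kinks out of $\DD$.

\begin{lemma}\label{family}
The family $\Lambda$ satisfies {\rm(A1)--(A4)} with $\alpha=\beta=0$, and its drifts are bounded in ${\rm C}^\theta$.
\end{lemma}

\begin{proof}
We first prove the Lipschitz bound for $A_{r,a}$, using an infinitesimal rotation of the driving noise, cf.\ \cite{Vey}. Let $W=(W_1,W')$ be a Brownian motion, and let $X$ and $J$, with $J_0\neq0$, solve
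\begin{gather*}
 {\rm d}X_1=\sigma\,{\rm d}W_1,\qquad{\rm d}X'=b\,{\rm d}t+{\rm d}W',\\
 {\rm d}J_1=\ip{\nabla\sigma}J\,{\rm d}W_1-\sigma\partial_1\sigma\,\ip{J'}{{\rm d}W'},\qquad{\rm d}J'=\partial_1\sigma\,J'\,{\rm d}W_1+(\nabla'b)J'\,{\rm d}t,
\end{gather*}
where the coefficients are evaluated at $X$. For $f\in\Cb^\infty$, the function $v(t,x):=\E^xf(X_t)$ is smooth with bounded derivatives on bounded time intervals, and $\partial_tv=A_{r,a}v$. In It\^o's formula for $\ip{\nabla v(T-t,X_t)}{J_t}$, the differentiated equation contributes the drift
\[
 -\sigma\ip{\nabla\sigma}J\partial_1^2v-\ip{(\nabla'b)J'}{\nabla'v}.
\]
This is cancelled by the covariation of $X_1$ with $J_1$ and by the drift of $J'$. For $j\ge2$, the covariations of $X_1$ with $J_j$ and of $X_j$ with $J_1$ cancel each other. So the process is a martingale.

The solution $J$ of the linear equation never vanishes. Up to the multiple $\partial_1\sigma\,J\,{\rm d}W_1$ of $J$, its noise is $e_1\big(\ip{\nabla'\sigma}{J'}{\rm d}W_1-\sigma\partial_1\sigma\ip{J'}{{\rm d}W'}\big)$. The Hessian of $|\cdot|$ at $J$ annihilates $J$ and has norm at most $1/|J|$. Hence the drift of $|J|$ is at most
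\[
 |J|^{-1}\Big(\ip{(\nabla'b)J'}{J'}+\tfrac12\big(|\nabla'\sigma|^2+(\sigma\partial_1\sigma)^2\big)|J'|^2\Big)\le0
\]
by \eqref{curv}. Thus $|\ip{\nabla v(T,x)}{J_0}|\le\|f\|_\Lip\E|J_T|\le\|f\|_\Lip|J_0|$. By mollification, (A1) and (A2) follow.

The ${\rm C}^\theta$-norm of $b$ is at most $CKL^{1-\theta}\le C$, by the choice of $\mu$. Since $L\ge r$, the functions $\sigma^2$ are bounded in ${\rm C}^{2\mu}$. So, for $f\in\Cb^3$, the functions $A_\la f$ have a H\"older norm of at most $C\|f\|_3$. As the coefficients are uniformly bounded, It\^o's formula, (F2) and (F3) give $\Cb^3\subset\DD$. This proves (A3). Dilations of one cut-off function give (A4).
\end{proof}

\begin{theorem}\label{counter}
Let $d\ge1$ and $\theta\in(0,1)$. There is a family of diffusion semigroups on $\R^d$ with smooth coefficients such that {\rm(A1)--(A4)} hold with $\ka=1$ and $\alpha=\beta=0$, the drifts are bounded in ${\rm C}^\theta$ and constant if $d=1$, and \eqref{hjb} has two different bounded viscosity solutions with initial value $u_0(x):=x_1^+\wedge1$. Both are $1$-Lipschitz in space.
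\end{theorem}

\begin{proof}
Take the family above. Under $A_{r,a}$, the coordinate $X_1$ is a martingale that does not change sign, so Jensen's inequality gives $S_\la(t)u_0\le u_0$. The same inequality holds for the translations, and the identity belongs to the family. Hence $\sS(t)u_0=u_0$ for all $t$. This is the first solution.

\emph{Step 1: a second candidate.} For $\ell>0$, consider the bounded generator
\[
 D_\ell f:=\ell^{-1}\big(f(\cdot+\ell e_1)+f(\cdot-\ell e_1)-2f\big)
\]
of a compound Poisson process. For $k\ge4$, let $\sS_k$ be the envelope of $\Lambda$ enlarged by all $D_\ell$ with $\ell\le1/k$. The enlarged families satisfy (A1) and (A2) with $\alpha=\beta=0$, and $\sS_k$ is strongly continuous by (F2). The functions $u_k(t):=\sS_k(t)u_0$ decrease to a limit $u$ as $k\to\infty$. They depend only on $(t,x_1)$, are $1$-Lipschitz in $x_1$, and satisfy
\[
 u_0\le u_k\le1,\qquad\|u_k(t+h)-u_k(t)\|_\infty\le\|\sS_4(h)u_0-u_0\|_\infty .
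\]
They equal $1$ for $x_1\ge1$. For $R\ge1$, apply Lemma \ref{dynkin} to a smooth function of $x_1/R$ that rises from $0$ at $x_1=-R$ to $1$ at $x_1=0$. This gives $u_k(t,x)\le Ct/R$ for $x_1\le-R$. Hence $u_k\to u$ uniformly on each $[0,T]\times\R^d$, the map $u\colon[0,\infty)\to\UC_\ka$ is continuous, and $u(0)=u_0$.

\emph{Step 2: $u$ is a solution.} Let $\psi$ be a test function as in Definition \ref{def:visc} that touches $u$ at $(t,x)$. Put $f:=\psi(t)\in\DD$, and let $0<h<t$. If $\psi\le u$, then $\sS_k\ge\sS$ gives
\[
 u(t)\ge\sS(h)u(t-h)\ge\sS(h)f-\sS(h)\big(f-\psi(t-h)\big).
\]
Evaluating at $x$, dividing by $h$ and letting $h\searrow0$, we obtain $\psi'(t)(x)\ge\cA f(x)$.

Now let $\psi\ge u$. Since $f$ lies in the domain of the translation semigroup, $\partial_1f$ is uniformly continuous. Hence $\ep_k:=\sup_{\ell\le1/k}\|D_\ell f\|_\infty\to0$. Also, $\cA f\ge0$ because the identity belongs to $\Lambda$. Lemma \ref{dynkin}, applied to $\sS_k$ with $g=\cA f+\ep_k$, yields
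\begin{align*}
 u_k(t)&\le\sS_k(h)\psi(t-h)+\|u_k(t-h)-u(t-h)\|_\infty\\
 &\le f+\int_0^h\sS_4(s)\cA f\,{\rm d}s+\sS_4(h)\big(\psi(t-h)-f\big)+o(1)
\end{align*}
as $k\to\infty$. We let $k\to\infty$, evaluate at $x$, divide by $h$ and let $h\searrow0$. This gives $\psi'(t)(x)\le\cA f(x)$.

\emph{Step 3: $u$ is not stationary.} Let $\ell:=1/k$. For $|x_1|\le1$, put
\[
 F(x):=\frac{x_1}2+\frac18\sum_{\gamma\in\{1,\,2-2\mu\}}\big((x_1^2+\ell^2)^{\gamma/2}-\ell^\gamma\big)\le u_0(x)-\frac{|x_1|}4 .
\]
By interpolating with the constant $-1$ in the region $\frac34\le|x_1|\le1$, we obtain a function $F\in\Cb^3$ of $x_1$ with $F\le u_0$ everywhere and $F\le u_0-\frac18$ for $|x_1|\ge\frac12$.

Both summands are convex. The first gives $\partial_1^2F\ge c_1/\ell$ for $|x_1|\le2\ell$, and the second gives $\partial_1^2F\ge c_1|x_1|^{-2\mu}$ for $\ell\le|x_1|\le\frac12$, where $c_1>0$ does not depend on $k$. With $c:=c_1/4$, we conclude that
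\[
 D_\ell F(x)>c\ \text{ if }|x_1|\le\ell,\qquad A_{|x_1|,x'}F(x)>c\ \text{ if }\ell\le|x_1|\le\tfrac12 .
\]
On $[0,\frac1{8c}]\times\R^d$, the function $F+ct-u_k$ depends only on $(t,x_1)$. It is nonpositive for $t=0$ and for $|x_1|\ge\frac12$. Suppose that it has a positive maximum $m$, attained at $(t,x)$. For every member $S$ of the enlarged family and $0<h<t$,
\[
 F(x)+ct-m=u_k(t,x)\ge S(h)u_k(t-h)(x)\ge S(h)F(x)+c(t-h)-m .
\]
So its generator satisfies $AF(x)\le c$, a contradiction. Therefore $u(t,0)\ge ct>0=\sS(t)u_0(0)$ for $0<t\le\frac1{8c}$.
\end{proof}

\begin{remark}\
\begin{enumerate}
\item[a)] By Theorems \ref{main} and \ref{counter}, the assumptions (A1)--(A4) imply uniqueness of bounded viscosity solutions on $H$ if and only if $\dim H=\infty$. The positive result uses only test functions in $\Cb^3(\R\times H)$, while both solutions in Theorem \ref{counter} pass every test in Definition \ref{def:visc}. The dichotomy is thus the same for the usual notion with smooth test functions.
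\item[b)] We have not treated unbounded solutions. For $2\le\dim H<\infty$, we do not know whether case (iii) extends to generators with jumps, nor whether its Lipschitz condition can be dropped when $\Lambda$ is finite.
\end{enumerate}
\end{remark}

\section{Examples}\label{sec:ex}

We check the additional assumptions (A3) and (A4) in the two main Hilbert space examples of \cite{NR}. In both, (A1), (A2) and $\Cb^3\subset\DD$ are verified in \cite{NR}, and (W$_2$) holds by synchronous coupling. Let $Q_n$ be the projection onto the orthogonal complement of the first $n$ vectors of an orthonormal basis.

\begin{example}[L\'evy processes]
Let $\ka=1$, and let $\Lambda$ be a set of L\'evy triplets $(b,\Sigma,\nu)$ for which $|b|+\tr\Sigma+\int q\,{\rm d}\nu$ is bounded, as in \cite[Example 7.2]{NR}. By translation invariance, (A3) holds with a linear modulus. Assume that
\[
 \sup_{\Lambda}\Big(\nu(H\setminus B_n)+\tr(Q_n\Sigma)+\int q(Q_n\xi)\,\nu({\rm d}\xi)\Big)\to0\quad\text{as }n\to\infty .
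\]
Then dilated cut-offs give (A4)\,a), and the last two terms add up to the quantity in (A4)\,b). So the envelope is the unique bounded viscosity solution.
\end{example}

\begin{example}[Ornstein-Uhlenbeck processes]
Let $\ka(x)=(1+|x|^2)^{-1}$ and $A_\la f=\ip{Tx+m}{\nabla f}+\frac12\tr(\Sigma\nabla^2f)$, where $\|T\|+|m|+\tr\Sigma$ is bounded over $\la=(T,m,\Sigma)\in\Lambda$, as in \cite[Example 6.2]{NR}. Again, (A3) holds with a linear modulus. For a smooth $\chi_0\colon\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, the functions $\chi_n:=\chi_0\big(n^{-1}\log(1+|\cdot|^2)\big)$ satisfy $|A_\la\chi_n|\le C/n$. This gives (A4)\,a). If $\sup_\Lambda\tr(Q_n\Sigma)\to0$, then (A4)\,b) holds as well, and Theorem \ref{main} applies.
\end{example}

\end{document}
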